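\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cobs}{C_{\mathrm{obs}}}
\newcommand{\Tmin}{T_{\min}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}
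\DeclareMathOperator{\Imm}{Im}
\title{Observable sets and exact observation times\\
for one-dimensional Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the measurable sets $E\subset\R$ and the times $T>0$ for which the
Schr\"odinger equation with Hamiltonian $-\partial_x^2+V+W$ is observable.
Here $-M\le V''\le M(1+|V'|)$ and $W$ is any bounded real function.
Observability holds if and only if $E$ occupies a fixed proportion of every
long interval that a classical particle in the potential $V$ sweeps in time $T$.
The criterion requires no enlargement of $E$, loses no time, and does not
depend on $W$. For the potential $|x|^{2m}$ with $1/2<m<1$, the minimal
observation time was known to be comparable to the square root of a critical
density scale $\kappa_m(E)$. We show that it equals $2\sqrt{\kappa_m(E)/m}$.
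For the harmonic oscillator it equals $2\arctan\sqrt{\kappa_1(E)}$
whenever $\kappa_1(E)$ is finite.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Problems}
Consider the equation
\begin{equation}\label{equ-sch}
i\partial_tu=Hu,\qquad u(0,\cdot)=f\in L^2(\R),\qquad H=-\partial_x^2+V+W,
\end{equation}
where $V\in C^2(\R)$ and $W\in L^\infty(\R)$ are real and, for some $M\ge1$,
\begin{equation}\label{equ-hyp}
-M\le V''\le M(1+|V'|),\qquad |W|\le M.
\end{equation}
The sum $V+W$ can be $|x|^{2m}$ for any $m>0$, or $-|x|^{2m}$ for $0<m\le1$:
smooth the power on $[-1,1]$ and put the difference into $W$. It can also be a
Lipschitz function (by mollification), a polynomial bounded from below, or $e^x$.
In particular, the potential need not be confining, even, or convex.

Since $V+W\ge-C(1+x^2)$, the operator is essentially self-adjoint on
$C_c^\infty(\R)$ by the Faris--Lavine theorem
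\cite[Theorem~X.38 and its corollary]{RS}. Its domain is therefore
\[
D(H)=\{u\in L^2(\R)\cap H^2_{\loc}(\R):-u''+(V+W)u\in L^2(\R)\}.
\]
Lebesgue measure is denoted by $|\cdot|$ and the norm of $L^2(\R)$ by $\norm\cdot_2$.

\begin{definition}[Observation]
A measurable set $E\subset\R$ is observable in time $T>0$ if, for some finite $C$,
\begin{equation}\label{equ-obs}
\norm f_2^2\le C\int_0^T\norm{\ind_Ee^{-itH}f}_2^2\,dt\qquad(f\in L^2(\R)).
\end{equation}
The least such $C$ is $\Cobs(E,T)$. The infimum of all such $T$ is $\Tmin(E)$,
with $\inf\varnothing=+\infty$.
\end{definition}
Our problem is to decide, for each given pair $(E,T)$, whether \eqref{equ-obs} holds.

\subsection{Main results}
A \emph{trajectory} is a solution of Newton's equation $\ddot X=-2V'(X)$.
Its energy $\dot X^2/4+V(X)$ is conserved, so the lower bound on $V$ makes it global.

\begin{definition}[Dynamical thickness]
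A \emph{$T$-swept interval} is a set $\Gamma=X([0,T])$, where $X$ is a trajectory.
Given $L,\gamma>0$, a measurable set $E$ is \emph{$(T,L,\gamma)$-thick} if
\begin{equation}\label{equ-dt}
|E\cap\Gamma|\ge\gamma|\Gamma|\qquad
\text{for every $T$-swept interval $\Gamma$ with $|\Gamma|\ge L$}.
\end{equation}
It is \emph{dynamically thick in time $T$} if this holds for some $L,\gamma>0$.
\end{definition}

\begin{definition}[Density conditions]
A measurable set $E$ is \emph{thick} if $\inf_x|E\cap[x,x+L]|>0$ for some $L$, and
\emph{weakly thick} if $\liminf_{R\to\infty}|E\cap[-R,R]|/R>0$.
For $1/2<m\le1$, $s=2m-1$ and $a>0$, we use the quantities introduced by
Y.~Wang \cite{Wang}:
\begin{gather*}
I_{m,a}(x)=[x-a|x|^s,x+a|x|^s],\qquad
d_m(E,a)=\liminf_{|x|\to\infty}\frac{|E\cap I_{m,a}(x)|}{|I_{m,a}(x)|},\\
\kappa_m(E)=\inf\{a>0:d_m(E,a)>0\}.
\end{gather*}
\end{definition}

\begin{theorem}\label{thm-main}
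Assume \eqref{equ-hyp}. For every measurable $E\subset\R$ and every $T>0$,
the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $E$ is observable in time $T$.
\item $E$ is dynamically thick in time $T$.
\item As $X$ ranges over all trajectories,
\[
\liminf_{|\dot X(0)|+|V'(X(0))|\to\infty}\bigl|\{t\in[0,T]:X(t)\in E\}\bigr|>0.
\]
\end{enumerate}
In particular, the observable pairs $(E,T)$ do not depend on $W$.
If $E$ is $(T,L,\gamma)$-thick, then $\Cobs(E,T)$ is bounded by a constant
depending only on $M,T,L,\gamma$.
\end{theorem}

\begin{theorem}\label{thm-pow}
Let $H=-\partial_x^2\pm|x|^{2m}+W$ with $W\in L^\infty(\R;\R)$.
Let $E$ be measurable and $T>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $0<m\le1/2$ and either sign, $E$ is observable in time $T$ if and only
if it is thick. The same is true for every Lipschitz potential in place of $\pm|x|^{2m}$.
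\item For $1/2<m<1$ and either sign, $E$ is observable in time $T$ if and only if
$d_m(E,mT^2/4)>0$. Hence
\begin{equation}\label{equ-tm}
\Tmin(E)=2\sqrt{\kappa_m(E)/m}.
\end{equation}
\item For $+x^2$ and $T<\pi$, the criterion is $d_1(E,\tan^2(T/2))>0$.
For $T\ge\pi$ it is weak thickness. Hence $\Tmin(E)=\infty$ if
$\kappa_1(E)=\infty$, and otherwise
\begin{equation}\label{equ-th}
\Tmin(E)=2\arctan\sqrt{\kappa_1(E)}.
\end{equation}
\item For $-x^2$, the criterion is $d_1(E,\tanh^2(T/2))>0$.
\item For $+|x|^{2m}$ with real $m>1$, the criterion is weak thickness.
\end{enumerate}
\end{theorem}

\begin{remark}
The boundedness of $W$ cannot be relaxed to any rate of growth; see
Remark~\ref{rem-w}. One step of the proof uses compactness, so our bound for
$\Cobs(E,T)$ is not explicit.
\end{remark}

\subsection{Earlier work and proof strategy}
Huang--Wang--Wang \cite{HWW} treated the potentials $x^{2m}$ with integer $m\ge0$.
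They showed that observability in some time amounts to thickness when $m=0$ and
to weak thickness when $m\ge1$, and that any positive time suffices when $m\ge2$.
They also found that a half-line observes the harmonic oscillator exactly
when $T>\pi/2$. A half-line has $\kappa_1=1$, so this is an instance of
\eqref{equ-th}. Su--Sun--Yuan \cite{SSY} obtained observability from thick sets
in all positive times, with an explicit cost, for bounded potentials.
For the potential $|x|$, Chen--Liu--Liu \cite{CLL} proved that thickness is
necessary and sufficient, answering a question from \cite{HWWlinear}.

Our starting point is the paper of Y.~Wang \cite{Wang} on $|x|^{2m}$, $0<m\le1$.
It establishes the thickness criterion for $m<1/2$. For $1/2<m\le1$ it shows that
$\Tmin(E)$ is finite exactly when $\kappa_m(E)$ is finite, and zero exactly when
$\kappa_m(E)$ is zero. For $1/2<m<1$ it gives
\[
\sqrt{\kappa_m(E)/(2m+1)}\le\Tmin(E)\le C_m\sqrt{\kappa_m(E)}
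\]
with an unspecified constant $C_m$. Theorem~\ref{thm-pow} replaces these bounds by
an identity, supplies the corresponding identity at $m=1$, and allows bounded
perturbations and repulsive potentials. Theorem~\ref{thm-main} shows that the
geometric conditions in all these characterizations are cases of the single
condition \eqref{equ-dt}.

The closest result for general potentials is due to Prouff
\cite[Theorem~1.3]{Prouff}, and condition (iii) is modeled on his dynamical
condition. He works in any dimension, with smooth confining potentials of at most
quadratic growth. His sufficient condition gives observability from a neighborhood
of $E$, and his necessary condition also concerns a neighborhood of $E$.
In dimension one, Theorem~\ref{thm-main} removes both enlargements and admits
rough, nonconfining and superquadratic potentials.

The upper bound in \cite{Wang} comes from a stationary resolvent estimate,
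which is converted into an observation time as in \cite{BZ,Miller}.
To reach the exact time we keep the time variable. Near an energy $\lambda$, and
where $\lambda-V$ is large, \eqref{equ-sch} behaves like a wave equation of speed
one in the travel-time coordinate $d\sigma=dx/(2\sqrt{\lambda-V})$.
We use this through a sidewise energy estimate, in which space is the evolution
variable. That method is classical for one-dimensional wave equations; see
Zuazua \cite{Zuazua}. Our energy has a correction term which cancels the
oscillating interaction between the two directions of motion. The perturbation
$W$ enters only through Gronwall's inequality. A comparison of travel time with
Lebesgue measure on swept intervals then leads to \eqref{equ-dt}.

Where both $\lambda-V$ and $V'$ are bounded, we use compactness and unique
continuation from measurable sets. This part, and the use of a filter in time,
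follow ideas of Chen--Liu--Liu \cite{CLL}.

For necessity, \cite{Wang} follows a Gaussian packet along a trajectory.
A rough $W$ can reflect such a packet, so we do not approximate the solution.
We prove only that it stays in the swept interval and that its density there is
controlled by the normalized travel time. Neither direction uses eigenvalue or
eigenfunction asymptotics.

\subsection{Declaration of AI use}
This manuscript, including its proofs, was produced by an AI system.
It has not been independently refereed.

\section{Swept intervals and estimates at a fixed energy}\label{sec-fix}
\subsection{Preliminaries}
By time translation we replace $[0,T]$ with $[-T/2,T/2]$, both in \eqref{equ-obs}
and in the definition of swept intervals. In this section, positive constants
$c,C$ depend only on $M$ and $T$. No constant in the paper depends on the energy
$\lambda$. The segment with endpoints $x,y$, in either order, is written $[x,y]$.

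For $\lambda\in\R$ put
\[
q=\lambda-V,\qquad S=1+|q|+|q'|,\qquad
d\mu=\frac{dx}{2\sqrt q}\quad\text{on }\{q>0\}.
\]
A trajectory of energy $\lambda$ satisfies $\dot X^2=4q(X)$, so $\mu$ measures
travel time. By \eqref{equ-hyp}, $q''\le M$ and $|q''|\le M(1+|q'|)$.
Thus $|S'|\le2MS$ almost everywhere, and
\begin{equation}\label{equ-slow}
1+|q'(y)|\le e^{M|x-y|}(1+|q'(x)|),\qquad S(y)\le e^{2M|x-y|}S(x).
\end{equation}

\begin{lemma}\label{lem-q}
There is $K_0=K_0(M)\ge3$ such that the following holds when $S(x)\ge K_0$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $q(x)=0$, then $|q'|\ge cS(x)$ on $[x-10,x+10]$.
\item If $q\ge0$ on $[x-1,x+1]$, or $q\le0$ there, then $|q(x)|\ge cS(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $|q'(x)|\ge S(x)/3$. For large $K_0$, \eqref{equ-slow} gives
$|q'|\ge cS(x)$ on $[x-10,x+10]$. This proves (i). It also proves (ii) in this
case, since $q$ keeps its sign over a unit distance on each side of $x$.
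If $|q'(x)|<S(x)/3$, then $|q(x)|\ge S(x)/3$.
\end{proof}

For $v\in H^2_{\loc}(\R)$ we always write
\[
g=-v''-qv,\qquad e[v]=|v|^2+S^{-1}|v'|^2.
\]
If $v\in D(H)$, then $g=(H-\lambda)v-Wv$. For $\Lambda\ge K_0$, define the
oscillatory region
\[
\cO_\Lambda=\{x:S(x)\ge\Lambda\text{ and }q\ge0\text{ on }[x-1,x+1]\}.
\]
Lemma~\ref{lem-q} gives
\begin{equation}\label{equ-o}
q\ge cS\ge c\Lambda,\qquad |q'|+|q''|\le Cq\qquad\text{on }\cO_\Lambda.
\end{equation}
On $\{q>0\}$ we use the Liouville--Green variables
\[
w=q^{1/4}v,\qquad z=q^{-1/2}w',\qquad \cE=|w|^2+|z|^2,\qquad
\partial_\sigma=2\sqrt q\,\partial_x.
\]
Differentiation gives
\begin{equation}\label{equ-sys}
\partial_\sigma w=2qz,\qquad
\partial_\sigma z=-2qw+2Bw-2q^{1/4}g,\qquad
B=\frac{q''}{4q}-\frac{5(q')^2}{16q^2},
\end{equation}
and therefore
\begin{equation}\label{equ-de}
\partial_\sigma\cE=4\Ree\bigl((Bw-q^{1/4}g)\overline z\bigr).
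\end{equation}
By \eqref{equ-o}, on $\cO_\Lambda$ we have $|B|\le C$ and
\begin{equation}\label{equ-ee}
\cE\,d\mu=\frac12\Bigl(|v|^2+\frac1q\Bigl|v'+\frac{q'}{4q}v\Bigr|^2\Bigr)dx
\asymp e[v]\,dx.
\end{equation}

\subsection{Travel time on a swept interval}
\begin{lemma}\label{lem-sw}
Let $X$ be a nonconstant trajectory of energy $\lambda$, and let
$\Gamma=X([-T/2,T/2])=[x_-,x_+]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $q>0$ on $(x_-,x_+)$ and $\mu([X(0),x_\pm])\le T/2$, with equality
at each endpoint where $q>0$. In particular, $\mu(\Gamma)\le T$.
\item For every $y\in\Gamma$,
\[
|\Gamma|\le C\bigl(\sqrt{q(y)}+|q'(y)|\bigr)\le CS(y),\qquad
S(y)\le Ce^{C|\Gamma|}.
\]
\item For every measurable $A\subset\Gamma$,
\begin{gather}
c\,\frac{|A|}{|\Gamma|}\le\frac{\mu(A)}{\mu(\Gamma)}
\le C\Bigl(\frac{|A|}{|\Gamma|}\Bigr)^{1/2},\label{equ-mu}\\
\frac T3\,\frac{\mu(A)}{\mu(\Gamma)}\le
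\bigl|\{|t|\le T/2:X(t)\in A\}\bigr|\le3T\,\frac{\mu(A)}{\mu(\Gamma)}.\label{equ-occ}
\end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\dot X(t_1)=0$, uniqueness gives $X(t_1+t)=X(t_1-t)$ and
$\ddot X(t_1)\ne0$. Thus $X$ has no turning time, has exactly one, or oscillates
periodically between two values. In each case $q>0$ inside $\Gamma$, and
$dt=d\mu$ on every monotone arc. This gives the inequality.

Suppose $q(x_+)>0$. Then the value $x_+$ is not attained in $(-T/2,T/2)$.
Reversing time if necessary, let $X(T/2)=x_+$. A turning time $t_1\in(0,T/2)$
would give $X(2t_1-T/2)=x_+$, which is excluded. Hence $X$ is monotone on
$[0,T/2]$ and equality holds. The other endpoint is treated in the same way.

(ii) Put $p=|q'(y)|$. Since $q''\le M$,
\begin{equation}\label{equ-tay}
q(x)\le q(y)+q'(y)(x-y)+\tfrac M2(x-y)^2.
\end{equation}
Hence $|\dot X|\le C(\sqrt{q(y)}+p+|X-y|)$. Gronwall's inequality, started at a
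time when $X=y$, gives the first bound. By the mean value theorem there are
$t_1,t_2\in[-T/2,T/2]$ with
\begin{equation}\label{equ-mv}
T|\dot X(t_1)|\le|\Gamma|,\qquad
\tfrac14T^2|\ddot X(t_2)|=|X(T/2)-2X(0)+X(-T/2)|\le2|\Gamma|.
\end{equation}
The second inequality and \eqref{equ-slow} give $|q'|\le Ce^{C|\Gamma|}$ on
$\Gamma$. The first bounds $q$ at one point of $\Gamma$. Integrating $q'$ gives
the bound for $S$.

(iii) Let $q_*=\max_\Gamma q$. For an interior point $y$, put
$d=\dist(y,\partial\Gamma)$ and $p=|q'(y)|$. We claim that
\begin{equation}\label{equ-qs}
q_*\le Cq(y)|\Gamma|/d.
\end{equation}
By \eqref{equ-tay}, $q_*\le q(y)+p|\Gamma|+M|\Gamma|^2/2$.
If $p^2\le2Mq(y)$, then $|\Gamma|\le C\sqrt{q(y)}$ by (ii), so $q_*\le Cq(y)$.

If $p^2>2Mq(y)$, then $|\Gamma|\le Cp$, so $q_*\le q(y)+Cp|\Gamma|$.
Move from $y$ a distance $h=\min\{d,p/M\}$ in the direction of $-q'(y)$.
The new point lies in $\Gamma$, so \eqref{equ-tay} gives $0\le q(y)-ph/2$.
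Thus $h\le2q(y)/p<p/M$. It follows that $h=d$ and $p\le2q(y)/d$, which proves
\eqref{equ-qs}.

Consequently
\[
\frac1{2\sqrt{q_*}}\le\frac{d\mu}{dy}\le
\frac C{\sqrt{q_*}}\Bigl(\frac{|\Gamma|}{\dist(y,\partial\Gamma)}\Bigr)^{1/2}.
\]
Since $\int_A\dist(y,\partial\Gamma)^{-1/2}dy\le C|A|^{1/2}$, integration over
$A$ and over $\Gamma$ proves \eqref{equ-mu}.

Finally, let $\nu(y)\ge1$ count the visits to an interior point $y$ during
$[-T/2,T/2]$. All monotone arcs except possibly the first and the last cover
$\Gamma$. Hence $\max\nu\le\min\nu+2\le3\min\nu$. The time spent in $A$ is
$\int_A\nu\,d\mu$, and $\int_\Gamma\nu\,d\mu=T$. This proves \eqref{equ-occ}.
\end{proof}

\subsection{Estimates near and beyond a turning point}
\begin{lemma}\label{lem-tp}
Let $v\in H^2_{\loc}(\R)$, $x_0\in\R$, $S_0=S(x_0)$ and $Q_r=[x_0-r,x_0+r]$. Then
\begin{equation}\label{equ-cac}
\int_{Q_1}e[v]\le C\int_{Q_2}\bigl(|v|^2+S_0^{-2}|g|^2\bigr).
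\end{equation}
If $S_0\ge e^{4M}K_0$ and $q\le0$ on $Q_3$, then
\begin{equation}\label{equ-forb}
\int_{Q_1}e[v]\le C\int_{Q_2}\bigl(S_0^{-1}|v|^2+S_0^{-2}|g|^2\bigr).
\end{equation}
If $S_0\ge e^{12M}K_0$ and $q(x_0)=0$, let $J$ be the component of
$Q_5\setminus Q_4$ on which $q>0$. Then, for $S_0^{-1}\le\alpha\le1$,
\begin{equation}\label{equ-turn}
\int_{Q_4}|v|^2\le C\int_Je[v]+
C\int_{Q_6}\Bigl(\alpha|v|^2+\frac{|g|^2}{\alpha S_0}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{equ-slow}, $S\asymp S_0$ on $Q_{10}$. Let $\chi$ equal one on $Q_1$,
vanish outside $Q_2$, and be affine in between. Integration by parts gives
\[
\int|(\chi v)'|^2-\int q\chi^2|v|^2=\Ree\int\chi^2g\overline v+\int|\chi'|^2|v|^2.
\]
Using $|q|\le CS_0$ and $|gv|\le S_0|v|^2+S_0^{-1}|g|^2$, and dividing by $S_0$,
we obtain \eqref{equ-cac}. In the second situation, $-q\ge cS_0$ on $Q_2$ by
Lemma~\ref{lem-q}(ii). We then use $|gv|\le\frac c2S_0|v|^2+CS_0^{-1}|g|^2$ and
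absorb the first term. This gives \eqref{equ-forb}.

In the third situation, $q'$ has one sign and $|q'|\ge cS_0$ on $Q_{10}$. Integrate
\[
\bigl(|v'|^2+q|v|^2\bigr)'=q'|v|^2-2\Ree(g\overline{v'})
\]
against the piecewise affine cutoff equal to one on $Q_4$ and zero outside $Q_5$.
This gives
\[
\int_{Q_4}|v|^2\le C\int_{Q_5\setminus Q_4}e[v]+\frac C{S_0}\int_{Q_5}|gv'|
\le C\int_{Q_5\setminus Q_4}e[v]
+C\int_{Q_5}\Bigl(\alpha\,e[v]+\frac{|g|^2}{\alpha S_0}\Bigr).
\]
On the component of $Q_5\setminus Q_4$ where $q<0$, apply \eqref{equ-forb} with
center $x_0+4$ or $x_0-4$. Bound $\int_{Q_5}e[v]$ by \eqref{equ-cac} with centers
in $Q_4$. Since $S_0^{-1}\le\alpha\le1$, we obtain \eqref{equ-turn}.
\end{proof}

\section{Sufficient conditions}
In this section $E$ is $(T,L,\gamma)$-thick, and constants may also depend on
$L$ and $\gamma$.

\subsection{Interval density and local observation}
Let $J_y=[y-S(y)^{-1/2},y+S(y)^{-1/2}]$. In the oscillatory region, its length is
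comparable to one wavelength. Put
\[
\beta=\tfrac14e^{-2M}\gamma,\qquad G=\{y\in\R:|E\cap J_y|\ge\beta|J_y|\}.
\]

\begin{lemma}\label{lem-den}
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For each $K>0$ there is $L_K\ge2$, depending only on $K,M,T,L$, such that
$|E\cap[x-L_K,x+L_K]|\ge\gamma L$ whenever $|V'(x)|\le K$.
\item Every $T$-swept interval with $|\Gamma|\ge\max\{L,1\}$ satisfies
$|G\cap\Gamma|\ge\beta|\Gamma|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take the trajectory with $X(0)=x$ and $\dot X(0)=2\xi>0$. By
Lemma~\ref{lem-sw}(ii), its swept interval satisfies $\xi^2\le Ce^{C|\Gamma|}$ and
$|\Gamma|\le C(\xi+K)$. Fix $\xi=\xi(M,T,L)$ so large that $|\Gamma|\ge L$, and
apply \eqref{equ-dt}.

(ii) For $|x-y|\le1$, the ratio $(S(y)/S(x))^{1/2}$ lies in $[e^{-M},e^M]$.
Thus $x\in J_y$ holds when $|x-y|\le e^{-M}S(x)^{-1/2}$, and it implies
$|x-y|\le e^MS(x)^{-1/2}$. It follows that
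\begin{equation}\label{equ-ker}
\int_\Gamma\frac{\ind_{J_y}(x)}{|J_y|}\,dy\ge\tfrac12e^{-2M}\quad(x\in\Gamma),
\qquad
\int_\R\frac{\ind_{J_y}(x)}{|J_y|}\,dy\le e^{2M}\quad(x\in\R).
\end{equation}
Integrating the first inequality over $x\in E\cap\Gamma$ gives
\[
2\beta|\Gamma|\le\int_\Gamma\frac{|E\cap J_y|}{|J_y|}\,dy
\le|G\cap\Gamma|+\beta|\Gamma|.\qedhere
\]
\end{proof}

Part (i) of the next lemma is essentially in \cite[Section~3]{CLL}. The unique
continuation behind part (ii) is a local form of \cite[Proposition~5.3]{CLL},
for which that paper also gives a proof by regularization in time.
We include both arguments.

\begin{lemma}\label{lem-loc}
Let $I,J$ be bounded open intervals and $A,b>0$. Let $U\in L^\infty(J;\R)$ with
$|U|\le A$, and let $F\subset J$ be measurable with $|F|\ge b$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $C=C(|J|,A,b)$ such that every $u\in H^2(J)$ satisfies
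\[
\norm u_{C^1(\overline J)}^2\le
C\bigl(\norm u_{L^2(F)}^2+\norm{u''-Uu}_{L^2(J)}^2\bigr).
\]
\item For each $\epsilon>0$ there is $C=C(|I|,|J|,A,b,\epsilon)$ such that every
solution $v\in H^1(I;L^2(J))\cap L^2(I;H^2(J))$ of $i\partial_tv=-v''+Uv$ satisfies
\[
\norm v_{L^2(I\times J)}^2\le C\norm v_{L^2(I\times F)}^2
+\epsilon\norm{\partial_tv}_{L^2(I\times J)}^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In each part we argue by contradiction, with sequences $U_n,F_n$. After
extraction, $U_n\to U$ and $\ind_{F_n}\to\zeta$ weak-star in $L^\infty(J)$.
Since $0\le\zeta\le1$ and $\int\zeta\ge b$, the set $F=\{\zeta>0\}$ has a density
point $x_0\in J$. A function in $H^2(J)$ that vanishes almost everywhere on $F$
vanishes at $x_0$ together with its derivative.

(i) Suppose $\norm{u_n}_{C^1}=1$ and both terms on the right tend to zero. Then
$u_n$ is bounded in $H^2(J)$, so a subsequence converges in $C^1(\overline J)$ to
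some $u\ne0$. We have $u''=Uu$ and $\int\zeta|u|^2=0$. Hence
$u(x_0)=u'(x_0)=0$, which forces $u=0$.

(ii) Suppose $\norm{v_n}_{L^2(I\times J)}=1$,
$\norm{\partial_tv_n}_{L^2(I\times J)}^2\le1/\epsilon$ and
$\norm{v_n}_{L^2(I\times F_n)}\to0$. The equation bounds $v_n$ in
$L^2(I;H^2(J))$, and hence in $H^1(I\times J)$. A subsequence converges in
$L^2(I\times J)$ to some nonzero $v\in L^2(I;H^2(J))$. This limit solves
$i\partial_tv=-v''+Uv$ and vanishes on $I\times F$.

Take a Gevrey mollifier $\phi\in C_c^\infty(-r,r)$, with $\phi\ge0$,
$\int\phi=1$ and $|\phi^{(k)}|\le C_r^{k+1}(k!)^{3/2}$ for all $k$
\cite[Theorem~1.3.5]{Hor}. Fix $t$ with $[t-r,t+r]\subset I$ and put
\[
h_k(x)=i^k\int_I\phi^{(k)}(t-t')v(t',x)\,dt'.
\]
Then $h_k\in H^2(J)$, $-h_k''+Uh_k=h_{k+1}$, and $h_k(x_0)=h_k'(x_0)=0$.
Variation of constants gives
\[
|h_k(x)|\le C\int_{[x_0,x]}|x-y|\,|h_{k+1}(y)|\,dy,
\]
with $C$ independent of $k$. After $k$ iterations,
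\[
\norm{h_0}_\infty\le\frac{C^k|J|^{2k-1}}{(2k-1)!}\norm{h_k}_{L^1(J)}
\le\frac{(C_r')^{k+1}(k!)^{3/2}}{(2k-1)!}\longrightarrow0
\qquad\text{as }k\to\infty.
\]
Thus $h_0=0$ for every such $t$. Letting $r\to0$ gives $v=0$, a contradiction.
\end{proof}

Let $y\in G$ and $v\in D(H)$. The function $u(\theta)=v(y+S(y)^{-1/2}\theta)$
satisfies $u''+(q/S(y))u=-g/S(y)$ on $(-1,1)$, where $|q|/S(y)\le e^{2M}$.
Part (i) therefore gives
\[
e[v](y)\le\frac C{|J_y|}\int_{J_y}\bigl(\ind_E|v|^2+S(y)^{-2}|g|^2\bigr)\,dx.
\]
Integrating in $y$ and using \eqref{equ-ker}, we obtain
\begin{equation}\label{equ-good}
\int_{G\cap\cO_\Lambda}e[v]\le C\norm{\ind_Ev}_2^2+C\Lambda^{-2}\norm g_2^2.
\end{equation}

\subsection{A sidewise energy estimate}
Let $0<\delta\le T/8$ and $I=(-T/2+\delta,T/2-\delta)$.
For $f\in D^\infty:=\bigcap_nD(H^n)$ put $v(t)=e^{-it(H-\lambda)}f$, and define
\[
\cN^2=\sum_{k=0}^2\norm{(H-\lambda)^kf}_2^2,\qquad
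N(x)=\sum_{k=0}^2\int_I|\partial_t^kw(t,x)|^2\,dt\quad\text{on }\{q>0\}.
\]
Since $|w|^2d\mu=\frac12|v|^2dx$, unitarity gives
\begin{equation}\label{equ-n}
\int N\,d\mu\le T\cN^2,\qquad \norm{g(t)}_2\le C\cN.
\end{equation}

\begin{lemma}\label{lem-side}
If $[x,y]\subset\cO_\Lambda$ and $\mu([x,y])\le T/2-2\delta$, then
\[
\int_{-\delta}^\delta\cE(t,x)\,dt\le C\int_I\cE(t,y)\,dt
+C\Lambda^{-1/2}\Bigl(N(x)+N(y)+\int_{[x,y]}N\,d\mu\Bigr).
\]
\end{lemma}
\begin{proof}
We have $v\in C^\infty(\R;H^2_{\loc})$, and $v''=(W-q)v-iv_t$ is locally bounded.
Hence $w,z,w_t$ are locally Lipschitz in $(t,x)$, and the identities below hold
almost everywhere. Put
\[
\rho=\Ree(iw_t\overline w),\qquad P=\cE+\rho/q,\qquad j=2\Imm(z\overline w).
\]
Since $q^{1/4}g=iw_t-Ww$, equations \eqref{equ-sys} and \eqref{equ-de} give
\begin{align*}
\partial_\sigma\cE&=4(B+W)\Ree(w\overline z)-4\Ree(iw_t\overline z),\\
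\partial_\sigma(\rho/q)&=2\Ree(iz_t\overline w)+2\Ree(iw_t\overline z)-2q'q^{-3/2}\rho,\\
\partial_tj&=-2\Ree(iz_t\overline w)+2\Ree(iw_t\overline z).
\end{align*}
Adding these, we find
\begin{equation}\label{equ-bal}
\partial_\sigma P+\partial_tj=4(B+W)\Ree(w\overline z)-2q'q^{-3/2}\rho.
\end{equation}
The Sobolev inequality in time gives $|\rho|\le CN$ on $\overline I$.
Also $|j|\le\cE$. By \eqref{equ-o} and \eqref{equ-bal},
\begin{equation}\label{equ-p}
|P-\cE|\le C\Lambda^{-1}N,\qquad P\pm j\ge-C\Lambda^{-1}N,\qquad
\partial_\sigma P+\partial_tj\ge-C\cE-C\Lambda^{-1/2}N.
\end{equation}

By reflection assume $x\le y$, and parametrize $[x,y]$ by the travel time
$\sigma\in[0,\ell]$ from $x$, where $\ell=\mu([x,y])$. Set
\[
\Phi(\sigma)=\int_{-\delta-\sigma}^{\delta+\sigma}P(t,\sigma)\,dt.
\]
These time intervals lie in $\overline I$. By \eqref{equ-p},
\begin{align*}
\Phi'(\sigma)&=(P-j)(\delta+\sigma,\sigma)+(P+j)(-\delta-\sigma,\sigma)
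+\int_{-\delta-\sigma}^{\delta+\sigma}(\partial_\sigma P+\partial_tj)\,dt\\
&\ge-C_1\Phi(\sigma)-C\Lambda^{-1/2}N(\sigma).
\end{align*}
Hence $\Phi(0)\le e^{C_1\ell}\Phi(\ell)+C\Lambda^{-1/2}\int_0^\ell N\,d\sigma$.
Replace $P$ by $\cE$ at both ends, using \eqref{equ-p}.
\end{proof}

\subsection{From a single energy to observation in time}
By Lemma~\ref{lem-den}(ii) and \eqref{equ-mu}, there is $\beta_1\in(0,1]$,
depending only on $M,T,\gamma$, such that
\begin{equation}\label{equ-b1}
\mu(G\cap\Gamma)\ge3\beta_1\mu(\Gamma)
\end{equation}
whenever $\Gamma$ is swept at energy $\lambda$ and $|\Gamma|\ge\max\{L,1\}$.
For the rest of this section fix $\delta=\beta_1T/16$.

\begin{proposition}\label{prop-one}
For every $\epsilon>0$ there is $C_\epsilon=C(M,T,L,\gamma,\epsilon)$ such that,
for all $\lambda\in\R$ and $f\in D^\infty$,
\begin{equation}\label{equ-one}
\norm f_2^2\le C_\epsilon\int_I\norm{\ind_Ee^{-itH}f}_2^2\,dt
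+\epsilon\sum_{k=0}^2\norm{(H-\lambda)^kf}_2^2.
\end{equation}
\end{proposition}
\begin{proof}
Write $\mathcal M=\int_I\norm{\ind_Ev(t)}_2^2\,dt$, and let
$\Lambda\ge\max\{L,e^{12M}K_0\}$ be large. For $q(x)>0$, let $\Gamma_x$ be the
interval swept by a trajectory of energy $\lambda$ with $X(0)=x$. The two such
trajectories differ by time reversal, so $\Gamma_x$ is well defined.
By Lemma~\ref{lem-sw}(ii), there is $K=K(\Lambda,M,T)\ge\Lambda$ such that
\[
|\Gamma_x|\ge\Lambda\quad\text{and}\quad\min_{\Gamma_x}S\ge\Lambda
\qquad(x\in\cO_K).
\]
Put $K'=e^{20M}K$. The constants in Steps 1 and 2 are independent of $\Lambda$.

\step{Step 1. The oscillatory region.}
For $x\in\cO_K$ define
\[
G_x=\{y\in G\cap\Gamma_x:\dist(y,\partial\Gamma_x)\ge1,\ \mu([x,y])\le T/2-2\delta\}.
\]
By \eqref{equ-mu}, the first restriction removes $\mu$-measure at most
$C\Lambda^{-1/2}\mu(\Gamma_x)$, which is at most $\beta_1\mu(\Gamma_x)$ for large
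$\Lambda$. By Lemma~\ref{lem-sw}(i), the second removes at most
$4\delta=\beta_1T/4$, and it removes nothing unless $\mu(\Gamma_x)\ge T/4$.
Thus \eqref{equ-b1} gives $\mu(G_x)\ge\beta_1\mu(\Gamma_x)$.

For $y\in G_x$, we have $q\ge0$ on $[x,y]$ and within distance one of $x$ and of
$y$. Hence $[x,y]\subset\cO_\Lambda$. Average Lemma~\ref{lem-side} over
$y\in G_x$ with respect to $\mu$. Since $\mu(\Gamma_x)\le T$, we get
\begin{equation}\label{equ-av}
\int_{-\delta}^\delta\cE(t,x)\,dt\le
\frac C{\mu(\Gamma_x)}\int_{\Gamma_x}h\,d\mu+C\Lambda^{-1/2}N(x),
\end{equation}
where
\[
h(y)=\ind_{G\cap\cO_\Lambda}(y)\int_I\cE(t,y)\,dt+\Lambda^{-1/2}N(y).
\]
Let $\Omega$ be a component of $\{q>0\}$. For $x,y\in\Omega$,
Lemma~\ref{lem-sw}(i) gives $\Gamma_x\subset\overline\Omega$ and
\[
\mu(\Gamma_x)\ge\min\{T/2,\mu(\Omega)\},\qquad
\mu(\{x'\in\Omega:y\in\Gamma_{x'}\})\le\min\{T,\mu(\Omega)\}.
\]
Tonelli's theorem on each component therefore yields
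\[
\int\frac1{\mu(\Gamma_x)}\int_{\Gamma_x}h\,d\mu\,d\mu(x)\le2\int h\,d\mu.
\]
Integrate \eqref{equ-av} over $\cO_K$ with respect to $\mu$. By \eqref{equ-ee},
\eqref{equ-good} and \eqref{equ-n},
\begin{equation}\label{equ-s1}
\int_{-\delta}^\delta\int_{\cO_K}e[v]\,dx\,dt\le C\mathcal M+C\Lambda^{-1/2}\cN^2.
\end{equation}

\step{Step 2. Turning points and the forbidden region.}
Suppose $S(x)\ge K'$ and $x\notin\cO_K$. Then either $q<0$ on $[x-3,x+3]$, or
$q$ has a zero $x_0$ in that interval.

For the points of the first kind, sum \eqref{equ-forb} over a maximal
$1$-separated set of such points. At each time, their total mass is at most
$C\Lambda^{-1}\cN^2$.

For a point of the second kind, \eqref{equ-slow} gives $S\ge K$ on
$[x_0-5,x_0+5]$. By Lemma~\ref{lem-q}(i), the zeros arising in this way are
$10$-separated, and the intervals $J$ in \eqref{equ-turn} lie in $\cO_K$.
Sum \eqref{equ-turn} over these zeros with $\alpha=\Lambda^{-1/2}$.
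Together with \eqref{equ-s1}, the two cases give
\begin{equation}\label{equ-s2}
\int_{-\delta}^\delta\int_{\{S\ge K'\}}|v|^2\,dx\,dt
\le C\mathcal M+C\Lambda^{-1/2}\cN^2.
\end{equation}
Now fix $\Lambda$ so that the last term is at most $\delta\epsilon\cN^2$.
This also fixes $K'$.

\step{Step 3. The region of bounded kinetic energy and force.}
Choose a maximal $1$-separated subset $\{x_n\}$ of $\{S<K'\}$. The intervals
$(x_n-L_{K'},x_n+L_{K'})$ cover this region, with overlap at most $2L_{K'}+1$.
Each meets $E$ in measure at least $\gamma L$ by Lemma~\ref{lem-den}(i).
On each, $|W-q|\le M+K'e^{2ML_{K'}}$ by \eqref{equ-slow}.
Apply Lemma~\ref{lem-loc}(ii) with $U=W-q$ and a sufficiently small parameter,
and sum over $n$. We obtain
\[
\int_I\int_{\{S<K'\}}|v|^2\,dx\,dt\le C_\epsilon\mathcal M+\delta\epsilon\cN^2.
\]
Add this to \eqref{equ-s2}. The sum of the left sides is at least
$2\delta\norm f_2^2$, which proves \eqref{equ-one}.
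\end{proof}

\begin{proposition}\label{prop-suf}
Every $(T,L,\gamma)$-thick set satisfies $\Cobs(E,T)\le C(M,T,L,\gamma)$.
\end{proposition}
\begin{proof}
Fix $\chi\in C_c^\infty(-\delta,\delta)$ with $\norm\chi_2=1$. For
$f\in L^2(\R)$ put
\[
f_\lambda=\frac1{\sqrt{2\pi}}\int_\R\chi(r)e^{ir\lambda}e^{-irH}f\,dr
=\widehat\chi(H-\lambda)f\in D^\infty.
\]
Plancherel's theorem in $\lambda$ gives
\begin{align*}
\int_\R\norm{(H-\lambda)^kf_\lambda}_2^2\,d\lambda
&=\norm{\chi^{(k)}}_2^2\norm f_2^2,\\
\int_\R\int_I\norm{\ind_Ee^{-itH}f_\lambda}_2^2\,dt\,d\lambda
&=\int_I\int_\R|\chi(r)|^2\norm{\ind_Ee^{-i(t+r)H}f}_2^2\,dr\,dt\\
&\le\int_{-T/2}^{T/2}\norm{\ind_Ee^{-itH}f}_2^2\,dt.
\end{align*}
Apply \eqref{equ-one} to $f_\lambda$ with
$\epsilon^{-1}=2\sum_{k=0}^2\norm{\chi^{(k)}}_2^2$ and integrate in $\lambda$.
The remainder equals $\frac12\norm f_2^2$ and can be absorbed.
\end{proof}

\section{Necessary conditions and completion of the proofs}
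\subsection{Solutions confined to a swept interval}
Let $v(t)=e^{-it(H-\lambda)}f$ with $f\in D(H)$. For a real Lipschitz function
$\eta(t,x)$ supported in a fixed bounded spatial interval, the equation gives,
for almost every $t$,
\begin{equation}\label{equ-flux}
\frac d{dt}\int\eta|v|^2\,dx=\mathcal F[\eta]
:=\int\bigl(\eta_t|v|^2+2\eta_x\Imm(\overline vv')\bigr)\,dx.
\end{equation}

\begin{proposition}\label{prop-nec}
If $E$ is observable in time $T$, then it is dynamically thick in time $T$.
\end{proposition}
\begin{proof}
Suppose $E$ is not dynamically thick in time $T$. Then there are trajectories
$X_n$, with energies $\lambda_n$ and swept intervals $\Gamma_n$, such that
\[
|\Gamma_n|\to\infty,\qquad |E\cap\Gamma_n|/|\Gamma_n|\to0.
\]
Fix $0<\delta<1/8$. We drop the index $n$. Constants may depend on $\delta$, and
$o(1)$ refers to $n\to\infty$, uniformly in time. Write
\[
\Gamma=[x_-,x_+],\quad \Gamma'=[x_-+1,x_+-1],\quad \tau=\mu(\Gamma)\le T,\quad
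\Lambda=\min_{[x_--10,\,x_++10]}S.
\]
For $y\in\Gamma$, apply \eqref{equ-mu} to a unit subinterval containing $y$.
This gives $S(y)^{-1/2}\le C\tau|\Gamma|^{-1/2}$. By \eqref{equ-slow},
\begin{equation}\label{equ-al}
\alpha:=\tau^{-1}\Lambda^{-1/2}=o(1),\qquad\Lambda\to\infty.
\end{equation}
Moreover $\Gamma'\subset\cO_\Lambda$, and $\mu(\Gamma\setminus\Gamma')=o(\tau)$ by
\eqref{equ-mu}. Let $\sigma(x)$ be the signed travel time from $X(0)$ to
$x\in\Gamma$, extended continuously by constants outside $\Gamma$.

\step{Step 1. The initial data.}
The interval $\sigma(\Gamma)$ contains zero and has length $\tau$. For large $n$,
$\sigma(\Gamma')$ therefore contains one of $\pm[\delta\tau/2,\delta\tau]$.
Fix $\psi_0\in C_c^\infty(\delta/2,\delta)$ with $2\norm{\psi_0}_2^2=1$.
With the corresponding sign, set
\[
\psi(\sigma)=\tau^{-1/2}\psi_0(\pm\sigma/\tau),\qquad
f=q^{-1/4}e^{i\theta}\psi(\sigma),\qquad\theta'=\sqrt q.
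\]
Extended by zero, $f$ is a $C^2$ function supported in $\Gamma'$, and
$\norm f_2=1$. By \eqref{equ-sys},
\[
q^{1/4}(-f''-qf)=e^{i\theta}\Bigl(B\psi-i\psi_\sigma
-\frac{\psi_{\sigma\sigma}}{4q}+\frac{q'\psi_\sigma}{2q^{3/2}}\Bigr).
\]
Hence $\norm{(H-\lambda)f}_2\le C(1+\tau^{-1}+\tau^{-2}\Lambda^{-1})\le C/\tau$.
The exact solution $v(t)=e^{-it(H-\lambda)}f$ therefore satisfies, for all $t$,
\begin{equation}\label{equ-g}
\norm{v(t)}_2=1,\qquad\norm{g(t)}_2\le C/\tau=C\alpha\Lambda^{1/2}.
\end{equation}

\step{Step 2. A pointwise bound inside the swept interval.}
Summing \eqref{equ-cac} and using \eqref{equ-ee} and \eqref{equ-g}, we get
\begin{equation}\label{equ-eb}
\int_\Gamma e[v]\,dx\le C,\qquad\int_{\Gamma'}\cE\,d\mu\le C.
\end{equation}
By \eqref{equ-de} and the Cauchy--Schwarz inequality,
$\int_{\Gamma'}|\partial_\sigma\cE|\,d\mu\le C+C\norm g_2\le C/\tau$. Thus
\[
\sup_{\Gamma'}\cE\le\frac1{\mu(\Gamma')}\int_{\Gamma'}\cE\,d\mu
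+\int_{\Gamma'}|\partial_\sigma\cE|\,d\mu\le\frac C\tau.
\]
With \eqref{equ-mu}, this gives for all $t$ and all measurable $A\subset\Gamma'$
\begin{equation}\label{equ-nc}
\int_Ae[v]\,dx\le C\frac{\mu(A)}\tau\le C\Bigl(\frac{|A|}{|\Gamma|}\Bigr)^{1/2}.
\end{equation}
In particular, the mass on $E\cap\Gamma'$ is $o(1)$.

\step{Step 3. The mass outside the swept interval.}
Let $0\le t\le T/2-3\delta T$. We construct a Lipschitz function
$0\le\eta_+\le1$, equal to zero for $x\le x_-$ and to one for $x\ge x_++4$,
such that
\begin{equation}\label{equ-eta}
\eta_+(0,\cdot)f=0,\qquad\mathcal F[\eta_+]\le o(1),\qquad
\int_{x_+-1}^\infty|v|^2\le\int\eta_+|v|^2+o(1).
\end{equation}

\smallskip\noindent\textit{Case I. $q(x_+)=0$.}
Let $\eta_+$ be independent of time and increase linearly from zero to one on
$[x_++3,x_++4]$. By Lemma~\ref{lem-q}(i), $q\le0$ on $[x_+,x_++10]$.
Apply \eqref{equ-forb} with center $x_++4$, where $S_0\ge\Lambda$.
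By \eqref{equ-g},
\[
|\mathcal F[\eta_+]|\le CS_0^{1/2}\int_{x_++3}^{x_++4}e[v]
\le CS_0^{-1/2}\bigl(1+S_0^{-1}\norm g_2^2\bigr)=o(1).
\]
For large $n$ we have $\Lambda^{-1}\le\alpha\le1$. Estimate \eqref{equ-turn} at
$x_+$, together with \eqref{equ-g} and \eqref{equ-nc}, gives
\[
\int_{x_+-4}^{x_++4}|v|^2\le C|\Gamma|^{-1/2}+C\alpha=o(1).
\]
This proves \eqref{equ-eta}.

\smallskip\noindent\textit{Case II. $q(x_+)>0$.}
Now $\sigma(x_+)=T/2$ by Lemma~\ref{lem-sw}(i). Fix a smooth nondecreasing
$\Psi$, equal to zero on $(-\infty,\delta T]$ and to one on $[2\delta T,\infty)$.
Put $\eta_+(t,x)=\Psi(\sigma(x)-t)$. Its derivatives are supported where
$\delta T\le\sigma\le T/2-\delta T$. For large $n$ this set lies in the interior
of $\Gamma'$, and $\eta_+=1$ for $x\ge x_+-1$. Also $|\sigma|\le\delta T$ on the
support of $f$. It remains to bound the flux.

Let $\omega=\Psi'(\sigma-t)/q\ge0$. Since
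$2\sqrt q\,|vv'|\le q|v|^2+|v'|^2$, integration by parts gives
\begin{align*}
\mathcal F[\eta_+]&=\int\omega\bigl(-q|v|^2+\sqrt q\,\Imm(\overline vv')\bigr)
\le\frac12\int\omega\bigl(|v'|^2-q|v|^2\bigr)\\
&=\frac12\Ree\int(\omega g-\omega_xv')\overline v.
\end{align*}
By \eqref{equ-o}, $|\omega|+|\omega_x|\le C/S$. Hence \eqref{equ-g} and
\eqref{equ-eb} give $\mathcal F[\eta_+]\le C\Lambda^{-1/2}$.
This proves \eqref{equ-eta}.

\smallskip
Construct $\eta_-$ at $x_-$ by reflection. Then $1-\eta_+-\eta_-$ is supported in
$[x_--4,x_++4]$. By \eqref{equ-flux} and conservation of mass,
\[
\int(\eta_++\eta_-)|v(t)|^2\,dx
=\int_0^t\bigl(\mathcal F[\eta_+]+\mathcal F[\eta_-]\bigr)\,dt'\le o(1).
\]
Thus the mass outside $\Gamma'$ is $o(1)$ for $0\le t\le T/2-3\delta T$.
The same holds for the corresponding negative times. Indeed,
$\overline{v(-t)}$ is a solution which satisfies \eqref{equ-g}, and its initial
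value has the same support as $f$.

\step{Step 4. Conclusion.}
Steps 2 and 3 give $\norm{\ind_Ev(t)}_2^2=o(1)$ for $|t|\le T/2-3\delta T$.
The remaining times have total length $6\delta T$. Letting $n\to\infty$ in
\eqref{equ-obs}, we obtain $1\le6\delta T\,\Cobs(E,T)$. Since $\delta$ can be
arbitrarily small, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
\begin{proof}
Propositions~\ref{prop-suf} and~\ref{prop-nec} give the equivalence of (i) and
(ii), with the uniform constant. Condition (ii) says that
$\liminf|E\cap\Gamma|/|\Gamma|>0$ as $|\Gamma|\to\infty$ through $T$-swept
intervals. By Lemma~\ref{lem-sw}(ii), $|\Gamma|\to\infty$ if and only if
$|\dot X|+|V'(X)|\to\infty$ at the initial time. By \eqref{equ-mu} and
\eqref{equ-occ}, the proportion $|E\cap\Gamma|/|\Gamma|$ tends to zero along a
sequence if and only if the time spent in $E$ does. Hence (ii) and (iii) are
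equivalent.
\end{proof}

\begin{remark}\label{rem-w}
Let $V=0$, $E=\bigcup_{k\in\mathbb Z}[2k+1,2k+2]$ and $W=b\ind_E$, where $b\ge0$
is continuous and tends to infinity, however slowly, as $|x|\to\infty$.
The set $E$ is dynamically thick in every time, but it is not observable in any time.
To see this, fix a nonzero $f\in C_c^\infty(0,1)$ and let $u_n$ be the solution
with initial value $f(\cdot-2n)$. Conservation of energy gives
$\norm{u_n'}_2^2+\int_Eb|u_n|^2=\norm{f'}_2^2$. Thus the mass on
$E\setminus[-n,n]$ tends to zero. By \eqref{equ-flux}, with a cutoff of slope
$1/n$, the mass on $[-n,n]$ is $O(T/n)$ up to time $T$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-pow}}
\begin{proof}
For $m<1$ choose an even $V\in C^2(\R)$ equal to $\pm|x|^{2m}$ outside $[-1,1]$.
For $m\ge1$ take the power itself. By Theorem~\ref{thm-main}, it is enough to
identify dynamical thickness in each case.

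For $1/2<m\le1$, the intervals $I_{m,a}(x)$ are nested in $a$. Hence
$a\mapsto a\,d_m(E,a)$ is nondecreasing and $1$-Lipschitz, as noted in
\cite[Lemma~3.1]{Wang}. Consequently
\begin{equation}\label{equ-open}
d_m(E,a)>0\quad\Longleftrightarrow\quad a>\kappa_m(E).
\end{equation}
For a swept interval $\Gamma$ write $R=\max_\Gamma|x|$, so that $|\Gamma|\le2R$.
In (b)--(d), symmetry lets us assume that $R$ is its right endpoint.

\step{Part (a).}
Here $V'$ is bounded; for a Lipschitz potential, take $V$ to be a mollification.
A thick set occupies a fixed proportion of all long intervals, so it is
dynamically thick. The converse is Lemma~\ref{lem-den}(i).

\step{Part (b).}
Put $a_T=mT^2/4$, and recall that $0<s<1$. Consider the trajectory at rest at a
large point $r$ at time zero. While $|X-r|\le r/2$, its acceleration is
$O(r^s)$. Hence $X=r+O(r^s)$ and $\ddot X=\mp(4m+o(1))r^s$ on $[-T/2,T/2]$.
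It sweeps an interval of length $(2a_T+o(1))r^s$. The midpoint
$x(r)=r+O(r^s)$ is continuous in $r$, so it takes all large values.
The swept interval differs from $I_{m,a_T}(x(r))$ by a set of measure $o(r^s)$.
The same holds on the negative half-line. Thus dynamical thickness implies
$d_m(E,a_T)>0$.

Conversely, suppose $d_m(E,a_T)>0$. By \eqref{equ-open}, $d:=d_m(E,a)>0$ for some
$a<a_T$. Every swept interval with large $R$ has $|\Gamma|\ge2aR^s$.
Otherwise $|\ddot X|=(4m+o(1))R^s$ throughout, and \eqref{equ-mv} would give
$|\Gamma|\ge(2a_T-o(1))R^s$, a contradiction. Therefore $\Gamma\cap[R/2,R]$ has
length at least $\max\{2aR^s,|\Gamma|/4\}$. At least half of it can be filled by
nonoverlapping intervals of length $2aR^s$. Each of these contains $I_{m,a}(y)$,
where $y\in[R/2,R]$ is its center. For large $R$, the set $E$ thus occupies a
proportion at least $d/4$ of each. Hence $|E\cap\Gamma|\ge d|\Gamma|/32$ for all
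long swept intervals. Formula \eqref{equ-tm} follows from \eqref{equ-open}.

\step{Part (c).}
The trajectories satisfy
\[
X(t_0+t)=X(t_0)\cos2t+\tfrac12\dot X(t_0)\sin2t.
\]
Let $T<\pi$ and $a=\tan^2(T/2)$. The trajectory $R\cos2t$ sweeps
\[
[R\cos T,R]=I_{1,a}\bigl(R\cos^2(T/2)\bigr).
\]
Thus dynamical thickness implies $d_1(E,a)>0$.

Conversely, let a trajectory attain its maximum $R$ on $[-T/2,T/2]$ at $t_0$.
We can choose $t=\pm T/2$ with $|t_0+t|\le T/2$ and $t\dot X(t_0)\le0$.
Then $X(t_0+t)\le R\cos T$, so $\Gamma\supset[R\cos T,R]$. Since
$|\Gamma|\le2R$, the condition $d_1(E,a)>0$ implies dynamical thickness.

For $T\ge\pi$ the swept intervals are exactly the intervals $[-R,R]$, and the
criterion is weak thickness. This implies $\kappa_1(E)<\infty$, because
$I_{1,2}(x)\supset[-|x|,|x|]$. The assertions about $\Tmin(E)$ now follow from
\eqref{equ-open}.

\step{Part (d).}
The formula for the trajectories holds with $\cosh$ and $\sinh$.
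With $a=\tanh^2(T/2)$, the trajectory $r\cosh2t$ sweeps
\[
[r,r\cosh T]=I_{1,a}\bigl(r\cosh^2(T/2)\bigr).
\]
Every swept interval $[x_-,R]$ contains $[R/\cosh T,R]$. This is clear if
$x_-\le0$. If $x_->0$, let $X(t_0)=x_-$ and choose $t=\pm T/2$ with
$|t_0+t|\le T/2$ and $t\dot X(t_0)\ge0$. Then $R\ge X(t_0+t)\ge x_-\cosh T$.
The equivalence follows as in (c).

\step{Part (e).}
By scaling, a trajectory oscillating between $-r$ and $r$ has period
$c_mr^{1-m}$, which is less than $T$ for large $r$. The long swept intervals are
therefore exactly the intervals $[-r,r]$ with $r$ large. Dynamical thickness is
then weak thickness.
\end{proof}

\end{document}
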